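\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Chern classes and total positivity]{Chern classes of globally generated
vector bundles on projective spaces and total positivity}
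\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which integers are the Chern classes of a globally generated vector
bundle on the projective $n$-space, with no bound on the rank or on $c_1$.
We prove, in every characteristic, that the Toeplitz matrix formed with the
Chern classes of a nef bundle is totally nonnegative. This gives inequalities of
degrees $k(n+1-k)$, $1\le k\le n$, all of which are sharp. We also prove that,
in the interior of the region asymptotically filled by globally generated
bundles, Schwarzenberger's congruences are the only obstruction to existence.
On the projective 3-space we determine this region. In particular, the number
of triples of Chern classes with a given $c_1$ is asymptotic to $c_1^5/24$.
Finally, we show that every pair with $c_1c_2$ even and
$100c_1^{5/3}\le c_2\le c_1^2/2-12c_1^{3/2}$ comes from a globally generated
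bundle of rank 2 on the projective 3-space, and that the exponent $5/3$ is
optimal.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Globally generated vector bundles on $\p^n$ have mostly been studied one value
of the first Chern class at a time. Sierra and Ugaglia \cite{su} listed those
with $c_1\le 2$. The case $c_1=3$ is due to Anghel and Manolache \cite{am} and
to Sierra and Ugaglia \cite{su2}, and the cases $c_1=4,\,5$ to Anghel,
Coand\u{a} and Manolache \cite{acm4}, \cite{acm5}, \cite{acm5n}. In \cite{acm},
the last three authors describe the bundles $E$ on $\piii$ for which
$E(-c_1+3)$ has a section, by analysing the curves cut out by cubics.

On $\piii$ these lists grow quickly with $c_1$. For large $c_1$, the first
thing to ask is which Chern classes occur. Ellia \cite{e} answered this for
rank 2 bundles on $\p^2$, and Chiodera and Ellia \cite{ce} treated rank 2
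bundles with $c_1\le5$ in higher dimensions. We know of no answer on $\piii$,
even an approximate one, for arbitrary $c_1$. In this paper we give necessary
conditions in every dimension, and we show that on $\piii$ they are
asymptotically sufficient.

Regard the Chern classes of a bundle $E$ on $\p^n$ as integers, and its total
Chern class $c(E)=1+c_1x+\cdots+c_nx^n$ as an element of the multiplicative
group
\[
U:=1+x\,\R[x]/(x^{n+1}).
\]
Call $c\in U$ \emph{admissible} if it is the total Chern class of an element of
the Grothendieck group $K(\p^n)$. This means that the $c_i$ are integers
satisfying Schwarzenberger's congruences; for $n=3$ the only one is
$c_3\equiv c_1c_2\pmod 2$. The standard further restrictions for a globally
generated bundle are the inequalities $s_\lambda(c)\ge0$ of Fulton and
Lazarsfeld \cite{fl}, where $s_\lambda$ is the Schur polynomial of a partition
of size $|\lambda|\le n$, and the log-concavity of the Chern and Segre classes
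(cf.\ Ross and Toma \cite{rt}).

To $c\in U$ we associate the upper triangular Toeplitz matrix
$T(c)=(c_{j-i})_{0\le i,j\le n}$ and the minors in its upper right corner,
\[
\Delta_k(c):=\det\,(c_{n+1-k+j-i})_{1\le i,j\le k}\,,\qquad 1\le k\le n .
\]
Let $\cT_n\subset U$ be the set of those $c$ for which $T(c)$ is
\emph{totally nonnegative}, i.e., has all its minors $\ge0$.

\begin{thm}\label{T:tp}
If $E$ is a nef vector bundle on $\p^n$, then $c(E)\in\cT_n$. In particular,
$s_\lambda(c(E))\ge0$ for every partition $\lambda$ whose largest hook has
length at most $n$. If $E$ is ample of rank at least $n$, all these numbers are
positive.
\end{thm}

The size of such a partition can be as large as $(n+1)^2/4$, so that in general
$s_\lambda(c(E))$ is not a Chern number of $E$.

We next consider the converse. For $t\in\R$ put $t\star c:=c(tx)$. Pulling a
bundle back by an endomorphism of $\p^n$ given by forms of degree $m$ replaces
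$c$ by $m\star c$. The region asymptotically filled by globally generated
bundles is therefore
\[
\cC_n:=\text{the closure of }\{\,t\star c(E)\;\vert\; t>0,\ E
\text{ globally generated on }\p^n\,\}.
\]
Theorem~\ref{T:tp} implies that $\cC_n\subseteq\cT_n$. The next result shows
that $\cC_n$ controls the actual Chern classes, and that each inequality
$\Delta_k\ge0$ defines a piece of its boundary.

\begin{thm}\label{T:sat}
\emph{(a)} Let $K$ be a compact subset of the interior of $\cC_n$. For all
sufficiently large real $m$, every admissible element of $m\star K$ is the total
Chern class of an ample and globally generated vector bundle of rank $n$.

\emph{(b)} Let $1\le k\le n$ and
\[
z=\prod_{i=1}^{n-k}(1+a_ix)\Big/\prod_{j=1}^{k-1}(1-b_jx),
\]
where the $a_i$ are distinct positive numbers, and so are the $b_j$. Then
$\Delta_k(z)=0$ and, near $z$, the set $\cC_n$ is defined by the single
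inequality $\Delta_k\ge0$.
\end{thm}

On $\piii$ we determine the whole region.

\begin{thm}\label{T:p3}
One has $\cC_3=\cT_3$. Explicitly:
\begin{enumerate}
\item[(i)] The Chern classes of a nef vector bundle on $\piii$ with $c_1>0$
satisfy
\begin{equation}\label{E:region}
0\le c_2\le c_1^2,\qquad \max(0,\,2c_1c_2-c_1^3)\le c_3\le c_2^2/c_1 .
\end{equation}
\item[(ii)] Let $\e>0$, and let $c_1$ be sufficiently large in terms of $\e$.
Every triple of integers with $c_3\equiv c_1c_2\pmod 2$, $0\le c_2\le c_1^2$ and
\[
\max(0,\,2c_1c_2-c_1^3)+\e c_1^3\le c_3\le c_2^2/c_1-\e c_1^3
\]
comes from an ample and globally generated bundle of rank $3$.
\end{enumerate}
Consequently, the number of triples of Chern classes of globally generated
bundles on $\piii$ with a given $c_1$ is $(1+o(1))\,c_1^5/24$.
\end{thm}

For a globally generated bundle of rank 2 on $\piii$, the product $c_1c_2$ is
even, and \eqref{E:region} reduces to the known bounds $0\le c_2\le c_1^2/2$.
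Here we obtain an explicit range, and we locate the last gap at its lower end up
to a constant factor.

\begin{thm}\label{T:rk2}
Let $c_1>0$ and $c_2$ be integers.
\begin{enumerate}
\item[(i)] If $c_1c_2$ is even and
\[
100\,c_1^{5/3}\le c_2\le \tfrac12c_1^2-12\,c_1^{3/2},
\]
then there is a globally generated rank $2$ vector bundle on $\piii$ with Chern
classes $c_1,\,c_2$.
\item[(ii)] There is no such bundle if
\[
d(c_1-d)+\tfrac18c_1<c_2<(d+1)(c_1-d-1)
\]
for some integer $d$ with $0\le d\le\frac12c_1^{2/3}$.
\end{enumerate}
\end{thm}

Thus the exponent $5/3$ cannot be lowered. By Ellia's theorem, the
corresponding exponent on $\p^2$ is $3/2$.

Let us say where the ideas come from. Bloch and Gieseker \cite{bg} deduced from
the hard Lefschetz theorem on $\p(E)$ that $\Delta_1=c_n$ does not vanish for an
ample bundle of rank at least $n$. We apply their argument to all the
$\Delta_k$. The link between Hodge theory and totally nonnegative Toeplitz
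matrices is due to Macias Marques, McDaniel, Seceleanu and Watanabe
\cite{mmsw}, who characterized in these terms the mixed Hodge--Riemann relations
for Gorenstein algebras with two generators. Over $\mathbb C$, the first
assertion of Theorem~\ref{T:tp} can also be derived from their result. The set
$\cT_n$ itself was studied by Rietsch \cite{ri}, and other recent positivity
results for nef bundles can be found in \cite{ls} and \cite{lz}.

The Hodge--Riemann relations are not available in positive characteristic, and
we replace them by an existence theorem. In Section~\ref{S:sums} we show that
direct sums with line bundles fill all the lattice points of large open sets.
If $c(E)$ lay outside $\cT_n$, one could then construct an ample bundle for
which some $\Delta_k$ is exactly zero, contradicting the hard Lefschetz theorem
(Section~\ref{S:nef}). The same existence theorem yields Theorems \ref{T:sat}
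and \ref{T:p3} in Section~\ref{S:gg}.

Direct sums are of no use in rank 2. There we take disjoint unions of
subcanonical curves, an operation going back to Horrocks \cite{ho}. Our building
blocks are primitive multiple structures on complete intersections. They
generalize the primitive multiple lines of \cite{bf} and \cite[Appendix~A]{acm},
and similar curves occur in Mohan Kumar's construction \cite{ku}.

We do not know whether $\cC_n=\cT_n$ for $n\ge4$; see Remark~\ref{R:n4}. Our
existence results concern large $c_1$, and they do not give the exact list of
Chern classes near the boundary.

\vskip2mm
\noindent
{\bf Notation.}\quad (i) The ground field is algebraically closed, of arbitrary
characteristic. For $m\ge1$, $f_m$ is the endomorphism of $\p^n$ raising the
coordinates to the $m$th power.

(ii) $\p(E)$ is the bundle of rank 1 quotients of $E$, $\xi$ is the class of
its tautological line bundle, and $h$ is the pullback of the hyperplane class.

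(iii) For $c\in U$ we put $c_0=1$, $c_i=0$ for $i<0$, and
$\bar c:=1/c(-x)$. If $E$ is globally generated, then $P(E)$ denotes, as in
\cite{acm4}, the dual of the kernel of $\tH^0(E)\otimes\sco_\p\to E$. It is
globally generated, and $c(P(E))=\overline{c(E)}$.

(iv) $\lambda'$ is the partition conjugate to $\lambda$, and
$s_\lambda(c):=\det(c_{\lambda'_i-i+j})$. The largest hook of $\lambda$ has
length $\lambda_1+\lambda_1'-1$.

\section{Totally nonnegative Toeplitz matrices}\label{S:tnn}

A minor of $T(c)$ with rows $i_1<\cdots<i_k$ and columns $j_1<\cdots<j_k$ is
called \emph{nontrivial} if $i_l\le j_l$ for every $l$. The other minors vanish
identically. Let $\cT_n^\circ\subset\cT_n$ be the set of those $c$ for which all
nontrivial minors are positive. Then $\cT_n$ is closed in $U$, $\cT_n^\circ$ is
open in $U$, and both are stable under $t\star$ for $t>0$.

One has $T(cc')=T(c)T(c')$, so the Cauchy--Binet formula gives
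\begin{equation}\label{E:cb}
\cT_n\cdot\cT_n\subseteq\cT_n,\qquad
\cT_n\cdot\cT_n^\circ\subseteq\cT_n^\circ .
\end{equation}
Since $1+ax\in\cT_n$ for $a\ge0$, the total Chern class of a direct sum of line
bundles of nonnegative degrees belongs to $\cT_n$.

If $\lambda_1+\lambda'_1-1\le n$, then $s_\lambda(c)$ is a nontrivial minor of
$T(c)$ taken from the first $\lambda_1$ rows. In particular,
$\Delta_k=s_\lambda$ for the rectangle $\lambda=(k^{n+1-k})$. The two
Jacobi--Trudi formulas, and homogeneity, give
\begin{equation}\label{E:dual}
\Delta_k(\bar c)=\Delta_{n+1-k}(c),\qquad
\Delta_k(t\star c)=t^{k(n+1-k)}\Delta_k(c).
\end{equation}

We shall use the following standard fact (see Pinkus \cite[Chap.~2]{pi} or
Lusztig \cite{lu}): \emph{if an upper unitriangular matrix is totally
nonnegative and the minors in its upper right corner are all nonzero, then all
its nontrivial minors are positive}. In our notation,
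\begin{equation}\label{E:corner}
\cT_n^\circ=\{\,c\in\cT_n\;\vert\;\Delta_k(c)\ne0\text{ for }1\le k\le n\,\}.
\end{equation}

\begin{lemma}\label{L:connected}
Let $Z\subset U$ be a connected set on which none of the $\Delta_k$ vanishes.
If $Z$ meets $\cT_n$, then $Z\subseteq\cT_n^\circ$.
\end{lemma}

\begin{proof}
By \eqref{E:corner}, $Z\cap\cT_n=Z\cap\cT_n^\circ$. This set is both closed and
open in $Z$.
\end{proof}

\begin{lemma}\label{L:rational}
Let $z\in U$, and assume that its truncation modulo $x^n$ lies in
$\cT_{n-1}^\circ$. If $\Delta_k(z)=0$, then $z$ is a limit of points $y\in U$
with rational coefficients and with $\Delta_k(y)=0$.
\end{lemma}

\begin{proof}
The coefficient $c_n$ occurs in $T(c)$ only once, in the upper right corner.
Hence $\Delta_k=\pm Mc_n+N$ with $M,\,N\in\z[c_1,\dots,c_{n-1}]$. Here $M=1$ if
$k=1$. Otherwise $M$ is the minor with rows $1,\dots,k-1$ and columns
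$n+1-k,\dots,n-1$, which is a nontrivial minor of the Toeplitz matrix of the
truncation. So $M(z)>0$. Approximate $z_1,\dots,z_{n-1}$ by rational numbers,
and solve the equation $\Delta_k=0$ for $c_n$.
\end{proof}

\section{Direct sums of line bundles}\label{S:sums}

For $c\in U$ write $\log c=\sum_{j=1}^n(-1)^{j-1}p_jx^j/j$. The map
$c\mapsto(p_1,\dots,p_n)$ is an isomorphism of topological groups
$U\simeq\R^n$, and it preserves rational points. \emph{In this section we use
these coordinates and write the group law additively.} Thus $1+ax$ becomes
\[
v(a):=(a,a^2,\dots,a^n),
\]
and $t\star$ becomes the diagonal linear map with entries $t,t^2,\dots,t^n$.

The bundles $\sco_\p,\dots,\sco_\p(n)$ form a basis of $K(\p^n)$. Hence the
admissible classes form a lattice $\Lambda\subset\R^n$ with basis
$v(1),\dots,v(n)$. It contains every $v(a)$ with $a\in\z$, so
$m\star\Lambda\subseteq\Lambda$ for every integer $m$. If $y$ is a rational
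point, then $m\star y\in\Lambda$ for all sufficiently divisible $m$.

The next lemma is an elementary substitute for the Hilbert--Kamke theorem on
simultaneous sums of powers.

\begin{lemma}\label{L:box}
There is a nonempty bounded open set $B\subset\R^n$ with the following property.
For every integer $j\ge0$, each element of $\Lambda\cap(2^j\star B)$ is the class
of a direct sum of at least $n$ line bundles of positive degrees.
\end{lemma}

\begin{proof}
Let $D$ be the map $2\star$, and let $\Sigma\subset\Lambda$ be the semigroup
generated by the $v(a)$ with $a\ge1$ an integer. Then $D\Sigma\subseteq\Sigma$.
The group $\Lambda/D\Lambda$ is finite, so $\Sigma$ surjects onto it. Choose a
system of representatives $R\subset\Sigma$, and put
$\rho:=\max_{r\in R}\|r\|$, for the sup norm. Let $\Gamma$ be the open cone
$\sum_{a=1}^n\R_{>0}\,v(a)$. Take for $B$ an open ball whose closed
$\rho$-neighbourhood is contained in $\Gamma$.

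Let $y\in\Lambda\cap D^jB$. Dividing $j$ times with remainder, write
\[
y=r_0+Dr_1+\cdots+D^{j-1}r_{j-1}+D^jy',\qquad r_i\in R,\quad y'\in\Lambda .
\]
The operator $D^{-1}$ has norm $1/2$. Therefore
\[
\|y'-D^{-j}y\|\le\rho\,(2^{-1}+\cdots+2^{-j})\le\rho ,
\]
and $y'\in\Gamma$. It follows that $y'=\sum_{a=1}^nm_av(a)$ with integers
$m_a\ge1$. Hence $y$ is a sum of at least $n$ generators of $\Sigma$.
\end{proof}

\begin{prop}\label{P:sat}
Let $\cB$ be either the class of globally generated bundles or the class of
ample bundles on $\p^n$. Let $\cR$ be the closure of the set of all
$t\star c(E)$ with $t>0$ and $E\in\cB$.

\emph{(a)} $\cR$ is stable under the group law and under $t\star$ for $t\ge0$,
and it contains $B$.

\emph{(b)} Let $K$ be a compact subset of the interior of $\cR$. For all
sufficiently large real $m$, every element of $\Lambda\cap(m\star K)$ is the
class of a bundle in $\cB$ of rank at least $n$.
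\end{prop}

\begin{proof}
The class $\cB$ contains $\sco_\p(a)$ for $a\ge1$, and it is stable under direct
sums and under the pullbacks $f_l^\ast$.

(a) Stability under $t\star$ is clear. For positive integers $l,\,l',\,m$,
\[
\tfrac lm\star c(E)+\tfrac{l'}m\star c(E')
=\tfrac1m\star c(f_l^\ast E\oplus f_{l'}^\ast E'),
\]
which gives stability under the group law. The union of the lattices
$2^{-j}\star\Lambda$ is dense in $\R^n$, and its points in $B$ belong to $\cR$
by Lemma~\ref{L:box}.

(b) Since $B$ is bounded, there is an $\e>0$ such that
$y-\theta\star B\subseteq\cR$ for all $y\in K$ and $\theta\in[\e,2\e]$. Each of
these sets is open, so it contains a point $t\star c(E)$ with $t>0$ and
$E\in\cB$. In other words,
\begin{equation}\label{E:open}
y-t\star c(E)\in\theta\star B .
\end{equation}
For fixed $E$, this condition is open in $(y,\theta,t)$. By compactness, there
are finitely many pairs $(E_i,t_i)$ and an $\eta>0$, smaller than all the $t_i$,
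with the following property. For each $(y,\theta)\in K\times[\e,2\e]$ there is
an $i$ such that \eqref{E:open} holds for $E=E_i$ and for all $t$ with
$|t-t_i|<\eta$.

Let $m>\max(1/\e,1/\eta)$, and let $y\in K$ with $m\star y\in\Lambda$. Choose an
integer $j\ge0$ such that $\theta:=2^j/m\in[\e,2\e]$. Take the index $i$
corresponding to $(y,\theta)$, and a positive integer $l$ with
$|l/m-t_i|<\eta$. Then
\[
m\star y-c(f_l^\ast E_i)\in\Lambda\cap(2^j\star B).
\]
By Lemma~\ref{L:box}, this is the class of a direct sum $A$ of at least $n$ line
bundles of positive degrees. Hence $m\star y=c(f_l^\ast E_i\oplus A)$.
\end{proof}

\section{Nef vector bundles}\label{S:nef}

We return to multiplicative notation in $U$.

\begin{lemma}\label{L:hl}
If $E$ is an ample vector bundle of rank $r\ge n$ on $\p^n$, then
$\Delta_k(c(E))\ne0$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Put $c=c(E)$ and $N=\dim\p(E)=n+r-1$. One has
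\[
\int_{\p(E)}h^i\xi^{N-i}=\bar c_{n-i}\qquad(0\le i\le N).
\]
Let $0\le q\le n-1$. Then $q\le r-1$ and $2q\le N$. The classes $h^i\xi^{q-i}$,
$0\le i\le q$, form a basis of the $\ell$-adic cohomology group
$\tH^{2q}(\p(E))$. The class $\xi$ is ample. By the hard Lefschetz theorem
(Deligne \cite[Thm.~4.1.1]{de}) and Poincar\'e duality, the form
$(\alpha,\beta)\mapsto\int\alpha\beta\,\xi^{N-2q}$ on this group is
nondegenerate. Its matrix is $(\bar c_{n-i-j})_{0\le i,j\le q}$. Reversing the
order of the columns shows that its determinant is $\pm\Delta_{q+1}(\bar c)$,
which equals $\pm\Delta_{n-q}(c)$ by \eqref{E:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tp}]
We argue by induction on $n$, the case $n=0$ being trivial. Let $\cA$ be the set
$\cR$ of Prop.~\ref{P:sat} for the class of ample bundles. If $E$ is nef, then
$(f_m^\ast E)(1)$ is ample, and $m^{-1}\star c((f_m^\ast E)(1))$ tends to $c(E)$
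as $m\to\infty$. Hence $c(E)\in\cA$.

Rescaled classes of direct sums of ample line bundles are dense in $B$, so
$B\subseteq\cT_n$. Choose $b\in B$ at which no $\Delta_k$ vanishes. By
\eqref{E:corner}, $b\in\cT_n^\circ$. Put
\[
z(t):=(t\star c(E))\cdot b,\qquad t\ge0 .
\]
By Prop.~\ref{P:sat}(a), the open set $(t\star c(E))\cdot B$ is contained in
$\cA$. Thus $z(t)$ lies in the interior of $\cA$.

\vskip2mm
\noindent
{\bf Claim.}\quad \emph{$\Delta_k(z(t))\ne0$ for all $t\ge0$ and $1\le k\le n$.}

\vskip2mm
\noindent
Suppose that $\Delta_k(z(t))=0$. The induction hypothesis, applied to the
restriction of $E$ to a hyperplane, shows that the truncation of $c(E)$ modulo
$x^n$ lies in $\cT_{n-1}$. The truncation of $b$ lies in $\cT_{n-1}^\circ$, and
so does that of $z(t)$, by \eqref{E:cb}. Lemma~\ref{L:rational} now gives a
rational point $y$ in the interior of $\cA$ with $\Delta_k(y)=0$.

For $m$ sufficiently large and divisible, $m\star y$ is admissible. By
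Prop.~\ref{P:sat}(b), it equals $c(F)$ for an ample bundle $F$ of rank at least
$n$. Then $\Delta_k(c(F))=0$, contradicting Lemma~\ref{L:hl}. This proves the
claim.

\vskip2mm
Since $z(0)=b$, Lemma~\ref{L:connected} shows that $z(t)\in\cT_n^\circ$ for all
$t\ge0$. As $t\to\infty$, the point $t^{-1}\star z(t)=c(E)\cdot(t^{-1}\star b)$
tends to $c(E)$. Therefore $c(E)\in\cT_n$. If $E$ is ample of rank at least $n$,
then $c(E)\in\cT_n^\circ$ by Lemma~\ref{L:hl} and \eqref{E:corner}. The
assertions about $s_\lambda$ follow, since these polynomials are nontrivial
minors.
\end{proof}

For bundles of small rank, the theorem forces the Chern roots to be nearly real.

\begin{cor}\label{C:sector}
Let $E$ be a nef vector bundle on $\p^n$, and write
$c(E)=\prod_{i=1}^r(1+\alpha_ix)$ with $1\le r\le n$ and nonzero complex numbers
$\alpha_i$. Then
\[
|\arg\alpha_i|\le\frac{(r-1)\pi}{n+1}\qquad(1\le i\le r).
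\]
\end{cor}

\begin{proof}
Put $k=n+2-r$, and extend $c=c(E)$ by $c_i=0$ for $i>n$. A minor of order at
most $k$ of the infinite matrix $(c_{j-i})$ is either zero or a skew Schur
function of the $\alpha_i$ whose diagram has at most $k$ columns. It is
therefore a nonnegative combination of the $s_\lambda(c)$ with $\lambda_1\le k$.

Now $s_\lambda(c)=0$ if $\lambda$ has more than $r$ parts. If it has exactly $r$
parts, then $s_\lambda(c)$ is a power of $c_r>0$ times $s_\mu(c)$, where $\mu$
has fewer parts and $\mu_1\le k$. A partition with at most $r-1$ parts and at
most $k$ columns has all hooks of length at most $n$. By Theorem~\ref{T:tp},
all minors of order at most $k$ are thus nonnegative.

By a theorem of Schoenberg \cite{sc}, a polynomial of degree $r$ whose
coefficients have this property has no zero in the sector
$|\arg x|<k\pi/(r+k-1)$. Apply this to the zeros $-1/\alpha_i$.
\end{proof}

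For $r=2$ one recovers the known inequality
$c_1^2\ge4c_2\cos^2\frac{\pi}{n+1}$, which comes from the positivity of the
Segre classes (cf.\ Holme and Schneider \cite{hs}).

\begin{remark}\label{R:complex}
Over $\mathbb C$ there is a shorter argument, which applies more widely. Let $X$
be a projective manifold of dimension $n$ with an ample class $h$, and let $E$
be a nef bundle with $c_i(E)=c_ih^i$ in $\tH^{2i}(X,\R)$. Adding trivial
summands, assume that $E$ has rank $r\ge n$.

For real $t>0$, the class $\xi+th$ on $\p(E)$ is K\"ahler, and the subring of
the cohomology generated by $h$ and $\xi$ satisfies Poincar\'e duality. The
proof of Lemma~\ref{L:hl} then shows that no $\Delta_k$ vanishes at the formally
twisted class $c(E\langle th\rangle)$. As $t\to\infty$, the point
$t^{-1}\star c(E\langle th\rangle)$ tends to $(1+x)^r\in\cT_n^\circ$.
Lemma~\ref{L:connected} gives $c(E\langle th\rangle)\in\cT_n^\circ$ for all
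$t>0$, and hence $1+\sum c_ix^i\in\cT_n$.

By Barth's theorem \cite{ba}, this applies to the twisted normal bundle
$N_X(-1)$ of any submanifold $X\subset\p^{n+e}$ of dimension $n\ge3e$. So does
Cor.~\ref{C:sector}.
\end{remark}

\section{Globally generated vector bundles}\label{S:gg}

By Prop.~\ref{P:sat}(a), $\cC_n$ is a semigroup. The operation $E\mapsto P(E)$
shows that it is stable under $c\mapsto\bar c$. In particular, it contains
$1+ax$ and $1/(1-bx)$ for all real $a,\,b\ge0$.

\begin{proof}[Proof of Theorem~\ref{T:sat}]
(a) Choose a compact neighbourhood $K'$ of $K$ in the interior of $\cC_n$. Let
$c\in m\star K$ be admissible, and let $\gamma\in K(\p^n)$ be a class of rank
$n$ with total Chern class $c$. The class $c':=c(\gamma(-1))$ is admissible, and
\[
c'_i=\sum_{j\le i}(-1)^{i-j}\binom{n-j}{i-j}c_j .
\]
The coefficients of $m^{-1}\star c'$ and $m^{-1}\star c$ therefore differ by
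$O(1/m)$, uniformly in $c$. For large $m$ we get $c'\in m\star K'$.

By Prop.~\ref{P:sat}(b), $c'=c(F)$ for a globally generated bundle $F$ of rank
at least $n$. A globally generated bundle of rank greater than $n$ has a nowhere
vanishing section. Dividing by such sections, we may assume that $F$ has rank
$n$. Then $F(1)$ is ample and globally generated, and $c(F(1))=c$.

(b) Consider the map
\[
(a_0,\dots,a_{n-k},b_1,\dots,b_{k-1})\longmapsto
c=\prod_{i=0}^{n-k}(1+a_ix)\Big/\prod_{j=1}^{k-1}(1-b_jx).
\]
In the coordinates of Section~\ref{S:sums}, it is given by
$\sum v(a_i)-\sum v(-b_j)$. Its Jacobian is a nonzero multiple of the
Vandermonde determinant of the $n$ numbers $a_i,\,-b_j$. Hence these parameters
are local coordinates on $U$ near $z$, which corresponds to $a_0=0$.

The factorization formula of Berele and Regev \cite{br}, for the rectangle
$(k^{n+1-k})$, reads
\[
\Delta_k(c)=\prod_{i=0}^{n-k}a_i\cdot
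\prod_{i=0}^{n-k}\prod_{j=1}^{k-1}(a_i+b_j).
\]
So $\Delta_k(z)=0$, and near $z$ one has
\[
\{\Delta_k\ge0\}=\{a_0\ge0\}\subseteq\cC_n\subseteq\cT_n
\subseteq\{\Delta_k\ge0\}.\qedhere
\]
\end{proof}

\begin{remark}
By the hook theorem of \cite{br}, $s_\lambda(z)>0$ unless $\lambda$ contains the
rectangle $(k^{n+1-k})$. The Fulton--Lazarsfeld inequalities involve partitions
with $|\lambda|\le n$, and log-concavity involves the partitions $(2^i)$ and
$(i,i)$. For $3\le k\le n-2$, all these inequalities are strict at $z$, so they
hold on both sides of the hypersurface $\Delta_k=0$. Hence they do not imply
$\Delta_k\ge0$. The first such case is
\[
\det\begin{pmatrix}c_3&c_4&c_5\\ c_2&c_3&c_4\\ c_1&c_2&c_3\end{pmatrix}\ge0
\qquad\text{on }\p^5 .
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:p3}]
For $n=3$,
\[
\Delta_1=c_3,\qquad\Delta_2=c_2^2-c_1c_3,\qquad
\Delta_3=c_1^3-2c_1c_2+c_3 .
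\]
Let $\Omega\subset U$ consist of the point $1$ and of the points with $c_1>0$
which satisfy \eqref{E:region}. It is closed, and stable under
$c\mapsto\bar c$. The polynomials $c_1$, $c_2$, $c_1^2-c_2$ and $c_1c_2-c_3$ are
minors of $T(c)$, so $\cT_3\subseteq\Omega$. Together with Theorem~\ref{T:tp},
this proves (i) and the inclusions $\cC_3\subseteq\cT_3\subseteq\Omega$.

We now show that $\Omega\subseteq\cC_3$. Let $c\in\Omega$. The point
$c/(1+ax)$ lies outside $\Omega$ for $a>c_1$, so it lies on the boundary of
$\Omega$ for some $a\ge0$. Since $\cC_3$ is a semigroup containing $1+ax$, it
suffices to treat the boundary points $c$. We may assume that $c_1=1$. If $c_2$
is $0$ or $1$, then $\Delta_2(c)=0$. Hence some $\Delta_k$ vanishes at every
boundary point, and there are three cases.

\vskip2mm
\noindent
{\bf Case 1.}\quad $\Delta_1(c)=0$.

\vskip2mm
\noindent
Here $c=1+x+c_2x^2$ with $0\le c_2\le1/2$. If $c_2\le1/4$, then
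$c=(1+ax)(1+a'x)$ with $a,\,a'\ge0$, so $c\in\cC_3$. For the remaining values,
let $N$ be a nullcorrelation bundle. The bundle $N(1)$ is globally generated,
with $c_1=c_2=2$. For integers $m\ge1$ and $t\ge0$, the globally generated
bundle $f_m^\ast(N(1))\otimes\sco_\p(t)$ has
\[
\frac{c_2}{c_1^2}=\frac14\Bigl(1+\frac{m^2}{(m+t)^2}\Bigr).
\]
These ratios are dense in $[1/4,1/2]$.

\vskip2mm
\noindent
{\bf Case 2.}\quad $\Delta_3(c)=0$.

\vskip2mm
\noindent
By \eqref{E:dual}, Case 1 applies to $\bar c$. Thus $\bar c\in\cC_3$, and so
$c\in\cC_3$.

\vskip2mm
\noindent
{\bf Case 3.}\quad $\Delta_2(c)=0$.

\vskip2mm
\noindent
Here $c=1+x+bx^2+b^2x^3$ with $0\le b\le1$. That is,
$c=(1+(1-b)x)/(1-bx)$, which belongs to $\cC_3$.

\vskip2mm
We conclude that $\cC_3=\cT_3=\Omega$. The inequalities in (ii), with $c_1=1$,
define a compact subset of the interior of $\Omega$. So (ii) follows from
Theorem~\ref{T:sat}(a).

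Finally, the slice $c_1=1$ of $\Omega$ has area
\[
\int_0^1u^2\,du-\int_{1/2}^1(2u-1)\,du=\frac1{12}\,.
\]
For fixed $c_1$, the congruence $c_3\equiv c_1c_2\pmod2$ selects half of the
pairs $(c_2,c_3)$. Letting $\e\to0$ gives the asymptotic count.
\end{proof}

\begin{remark}\label{R:n4}
Put $\theta=\pi/(n+1)$. The point $c=1+2(\cos\theta)x+x^2$ belongs to $\cT_n$,
because
\[
s_{(i,j)}(c)=\frac{\sin((i-j+1)\theta)}{\sin\theta}\ge0
\qquad(0\le j\le i\le n).
\]
For $n=3$ it is the rescaled class of $N(1)$. For $n\ge4$, the equality
$\cC_n=\cT_n$ would require globally generated bundles whose rescaled classes
approach a quadratic polynomial with nonreal roots. These would be approximate
versions of stable bundles of rank 2. We do not know whether such bundles exist.
\end{remark}

\section{Subcanonical space curves}\label{S:curves}

In this section a \emph{curve} is a locally complete intersection subscheme of
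$\piii$ of pure dimension 1. Let $e$ be an integer and $t$ a real number. We say
that a curve $Y$ is \emph{of type} $(e,t)$ if $\det N_Y\simeq\sco_Y(e)$ and
$\sci_Y(t')$ is globally generated for some integer $t'\le t$.

\begin{lemma}\label{L:serre}
\emph{(a)} Let $Y$ be a curve of type $(e,t)$, and let $a\ge0$ be an integer
with $a+e\ge t$. Then there is a globally generated rank $2$ vector bundle $E$
with $c_1=e+2a$ and $c_2=\deg Y+a(a+e)$.

\emph{(b)} If $Y$ and $Y'$ are curves of types $(e,t)$ and $(e,t')$, then there
is a curve of type $(e,t+t')$ and of degree $\deg Y+\deg Y'$.
\end{lemma}

\begin{proof}
(a) Serre's construction \cite[Thm.~1.1]{ha1} gives a vector bundle $E$ with an
exact sequence
\[
0\lra\sco_\p(a)\lra E\lra\sci_Y(a+e)\lra0 .
\]
The outer terms are globally generated, and $\tH^1(\sco_\p(a))=0$.

(b) After a general change of coordinates, $Y'$ is disjoint from $Y$. The ideal
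sheaf of $Y\cup Y'$ is then the product $\sci_Y\sci_{Y'}$.
\end{proof}

\begin{lemma}\label{L:block}
Let $\delta\ge0$, $m\ge2$ and $p,\,q\ge1$ be integers, and put $\sigma=p+q$.
Assume that $\sigma\equiv-\delta\pmod{m-1}$. Then there is a curve of degree
$mpq$ and of type
\[
\Bigl(-\delta,\ \frac{\delta}{m-1}+m\sigma\Bigr).
\]
\end{lemma}

\begin{proof}
The number $s:=\sigma+(\delta+\sigma)/(m-1)$ is an integer greater than
$\sigma$. Choose forms $f,\,g,\,u,\,v$ of degrees $p,\,q,\,s-p,\,s-q$ with no
common zero. Let $S$ be the surface $fu+gv=0$, and let $Y$ be the scheme defined
by the ideal
\[
(f^m,\ g^m,\ fu+gv).
\]
It is supported on the complete intersection $\Gamma=\{f=g=0\}$, which lies in
the open subset $S^0=S\setminus\{u=v=0\}$ of $S$.

On $S^0$, the fractions $g/u$ and $-f/v$ glue to a section $\phi$ of
$\sco_{S^0}(\sigma-s)$, with $f=-v\phi$ and $g=u\phi$. Hence $\Gamma$ and $Y$
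are the zero schemes of $\phi$ and $\phi^m$, respectively. The surface $S$ is
Cohen--Macaulay, so $Y$ is the Cartier divisor $m\Gamma$ on it. Thus $Y$ is a
curve of degree $mpq$, with an exact sequence
\[
0\lra\sco_Y(m(\sigma-s))\lra N_Y\lra\sco_Y(s)\lra0 .
\]
One has $s+m(\sigma-s)=-\delta$. Finally, the degrees $mp$, $mq$ and $s$ of the
equations of $Y$ are at most $\delta/(m-1)+m\sigma$.
\end{proof}

\begin{lemma}\label{L:squares}
Let $\sigma\ge2$ and $N$ be integers with $\frac34\sigma^2<N\le\sigma^2$ and
$\sigma N$ even. Then $N=\sum_{j=1}^4p_jq_j$ for some positive integers
$p_j,\,q_j$ with $p_j+q_j=\sigma$.
\end{lemma}

\begin{proof}
We first write $4(\sigma^2-N)=\sum_{j=1}^4y_j^2$ with
$y_j\equiv\sigma\pmod2$. For even $\sigma$, apply the four squares theorem to
$\sigma^2-N$. For odd $\sigma$, the positive integer $4(\sigma^2-N)-1$ is
$\equiv3\pmod8$, so it is a sum of three odd squares by the theorem of Gauss.

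Since $4(\sigma^2-N)<\sigma^2$, one has $|y_j|<\sigma$. Take
$p_j=(\sigma-y_j)/2$ and $q_j=(\sigma+y_j)/2$.
\end{proof}

\begin{prop}\label{P:curves}
Let $\delta\ge0$, $m\ge2$ and $D\ge200m^3$ be integers, with $m$ and $\delta D$
even. Then there is a curve of degree $D$ and of type
\[
\Bigl(-\delta,\ \frac{12\delta}{m}+6\sqrt{mD}\Bigr).
\]
\end{prop}

\begin{proof}
We use four of the curves of Lemma~\ref{L:block} with multiplicity $m+1$, and
four with multiplicity $m$.

Choose integers $\sigma'$ and $N'$ such that
\[
2m\le\sigma'<3m,\quad\sigma'\equiv-\delta\ (\mathrm{mod}\ m),\qquad
\sigma'^2-m<N'\le\sigma'^2,\quad N'\equiv D\ (\mathrm{mod}\ m).
\]
Then $N'>\frac34\sigma'^2$. Since $m$ is even,
$\sigma'N'\equiv\delta D\equiv0\pmod 2$. Moreover, $(m+1)N'<14m^3$. The integer
\[
N:=\bigl(D-(m+1)N'\bigr)/m
\]
therefore satisfies $186m^2\le N\le D/m$.

The interval $[\sqrt N,\,2\sqrt{N/3})$ has length greater than $2m$, and $m-1$
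is odd. So this interval contains an even integer $\sigma$ with
$\sigma\equiv-\delta\pmod{m-1}$. For this integer,
$\frac34\sigma^2<N\le\sigma^2$.

Apply Lemma~\ref{L:squares} to $(\sigma,N)$ and to $(\sigma',N')$, and then
Lemma~\ref{L:block} with multiplicities $m$ and $m+1$, respectively. We get
eight curves of total degree $mN+(m+1)N'=D$. The second entry of their types is
bounded, for the two groups of four, by
\begin{gather*}
\frac{\delta}{m-1}+m\sigma\le\frac{2\delta}{m}+1.16\sqrt{mD},\\
\frac{\delta}{m}+(m+1)\sigma'\le\frac{\delta}{m}+\frac92m^2
\le\frac{\delta}{m}+0.32\sqrt{mD}.
\end{gather*}
Lemma~\ref{L:serre}(b) completes the proof.
\end{proof}

\section{Vector bundles of rank 2}\label{S:rk2}

\begin{proof}[Proof of Theorem~\ref{T:rk2}]
Write $c$ for $c_1$.

(i) The hypothesis forces $c^{1/3}>200$. We distinguish two cases, according to
the size of $c_2$.

\vskip2mm
\noindent
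{\bf Case 1.}\quad $c_2\le c^2/4+c$.

\vskip2mm
\noindent
Choose an even integer $m$ with $c^{1/3}\le m\le c^{1/3}+2$. Then
$m\le1.01\,c^{1/3}$ and $200c\le200m^3\le207c$. Let $d$ be the largest integer
in $[0,c/2]$ such that
\[
d(c-d)\le c_2-200m^3 .
\]
It exists because $c_2\ge100c^{5/3}>207c$. The right hand side is smaller than
$\lfloor c^2/4\rfloor$, so $d+1\le c/2$. By the maximality of $d$, the integer
$D:=c_2-d(c-d)$ satisfies
\[
200m^3\le D\le200m^3+c\le208c .
\]
Put $\delta=c-2d$. If $c$ is odd, then $c_2$ and $d(c-d)$ are even. Hence
$\delta D$ is always even.

Prop.~\ref{P:curves} gives a curve of degree $D$ and of type $(-\delta,t)$, with
\[
t=\bigl(12+6\sqrt{1.01\cdot208}\,\bigr)c^{2/3}<99\,c^{2/3}.
\]
On the other hand,
\[
d\ge(c_2-D)/c\ge100\,c^{2/3}-208\ge99\,c^{2/3}.
\]
Lemma~\ref{L:serre}(a), with $e=-\delta$ and $a=c-d$, yields the required
bundle.

\vskip2mm
\noindent
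{\bf Case 2.}\quad $c_2>c^2/4+c$.

\vskip2mm
\noindent
Let $\delta\in\{0,1\}$ be congruent to $c$ modulo 2. For an integer $e$ with
$0\le e\le c$ and $e\equiv c\pmod2$, put
\[
e'=\frac{e+\delta}2,\qquad e''=\frac{e-\delta}2,\qquad a=\frac{c-e}2,
\]
\[
\psi(e)=2e'e''+a(c-a)=\frac{c^2+e^2-2\delta}{4}\,.
\]
Fix the largest such $e$ with $\psi(e)\le c_2-1600$. Since $c>8\cdot10^6$, the
value $2000+\delta$ satisfies this inequality, so $e\ge2000$. Moreover,
\[
ac\ge a(c-a)=\tfrac12c^2-\psi(e)-\tfrac12\delta\ge12\,c^{3/2},
\]
so $a\ge12\sqrt c$. In particular, $e+2\le c$. As $\psi(e+2)-\psi(e)=e+1$, the
integer $D:=c_2-\psi(e)$ satisfies
\[
1600\le D\le1600+e\le1.8\,e .
\]
If $\delta=1$, then $c_2$ and $\psi(e)$ are even, so $D$ is even.

By Prop.~\ref{P:curves} with $m=2$, there is a curve of degree $D$ and of type
$(-\delta,t)$, where $t$ is a positive integer with
\[
t\le6+6\sqrt{3.6\,e}\le12\sqrt e-1 .
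\]
It follows that $t\le e''$ and $t+1\le a$.

Apply Lemma~\ref{L:serre}(a) to this curve, with $t+\delta$ in place of $a$, and
twist the resulting bundle by $e''-t\ge0$. We obtain a globally generated rank 2
bundle $F$ such that $F(t-e'')$ is globally generated and
\[
c_1(F)=e,\qquad c_2(F)=e'e''+D .
\]
A general section of $F$ vanishes along a curve $Y_1$ of degree $e'e''+D$, and
$\sci_{Y_1}(e)$ is a quotient of $F$. Therefore $Y_1$ is of type $(e,\,e'+t)$.
A complete intersection $Y_2$ of surfaces of degrees $e'$ and $e''$ is of type
$(e,\,e')$.

By Lemma~\ref{L:serre}(b), there is a curve of degree $2e'e''+D$ and of type
$(e,\,2e'+t)$. Since $2e'+t\le e+1+t\le e+a$, Lemma~\ref{L:serre}(a) applies to
it. The resulting globally generated bundle has Chern classes
\[
e+2a=c\qquad\text{and}\qquad 2e'e''+D+a(c-a)=\psi(e)+D=c_2 .
\]

\vskip2mm
(ii) Suppose that $E$ is a globally generated rank 2 bundle whose Chern classes
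satisfy the stated inequalities. They force $c-2d-1>0$ and $c_2<c^2/4$. Hence
$E$ is not semistable \cite[Cor.~3.3]{ha2}, and the largest integer $a$ with
$\tH^0(E(-a))\ne0$ exceeds $c/2$. Put $b=c-a$. There is an exact sequence
\[
0\lra\sco_\p(a)\lra E\lra\sci_Y(b)\lra0 ,
\]
where $Y$ is empty or a curve. Since $\sci_Y(b)$ is globally generated,
$0\le b<c/2$. Put $y=\deg Y$, so that $c_2=b(c-b)+y$.

On $\p(E)$, the class $\xi$ is nef and $\xi-ah$ is effective. Consequently,
\[
0\le\xi^3(\xi-ah)=(c^3-2cc_2)-a(c^2-c_2)=b^3-(c+b)\,y .
\]
Now $b(c-b)\le c_2<(d+1)(c-d-1)$ and $b<c/2$, so $b\le d$. It follows that
$y\le d^3/c\le c/8$. As $d<c/2$, we get $c_2\le d(c-d)+c/8$, which contradicts
the hypothesis.
\end{proof}

\end{document}
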